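# Positivity closes the moment equations of the chemical master equation: exponential convergence of semidefinite bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moment equations of the chemical master equation (CME) are not closed. Semidefinite programs that combine them with positivity constraints yield rigorous moment bounds, but these bounds come with no guarantee of convergence. Here, we prove convergence, with a rate, for networks with mass-action or rational kinetics that satisfy a linear drift condition. First, we show that the standard bounds can fail, and we find the exact threshold at which they do so for Schlögl's model. Second, we show that appending a fixed, finite family of matrix inequalities makes the bounds converge exponentially fast in the moment order $d$, whether or not the stationary distribution is unique. In general, no faster convergence is possible. It follows that realisable moment closures converge, both at stationarity and over exponentially long times. Third, for monostable mass-action networks in a volume $\Omega$, we show that the gap between the bounds is at most $Ce^{-c\min\{d,\Omega\}}$, so that the order needed for a given accuracy does not grow with the molecule counts. In the bistable regime of Schlögl's model, it must grow linearly. Finally, we give a reversible network with a Poisson stationary distribution for which no number of moment equations bounds the mean.

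## I. Introduction

Genetically identical cells differ from one another, in part because the reactions that control them involve small numbers of molecules. The usual description of this noise is the chemical master equation (CME), and the quantities most often compared with single-cell data are its moments. Once a network contains nonlinear reactions, the equation for each moment generally involves moments of higher order. This is the *moment closure problem*.

Closure schemes deal with it by expressing the higher moments in terms of the lower ones, for instance by maximising entropy [1]. Error estimates exist for some schemes in the limit of large volumes [2], but raising the order of a closure need not improve it [3].

A rigorous alternative was proposed by Kuntz, Thomas, Stan and Barahona [4] and, independently, in Refs. [5–7]. It leaves the truncated equations underdetermined, adds matrix inequalities that all moment sequences satisfy, and bounds the moments by solving semidefinite programs (SDPs). The method has since been extended to time-varying moments [8,9] and adapted to exploit sparsity [10]. The bounds tighten as the order grows, and they often appear to converge. However, Ref. [4] points out that convergence is not guaranteed, since the inequalities describe the real orthant rather than the integer lattice (see also Ref. [7]). To obtain convergent bounds, that work turns to linear programs on truncations of the state space, whose size grows with the molecule counts.

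The general theory of moment relaxations does not settle the matter. Its results on invariant measures [11] and its polynomial convergence rates [12,13] require compact sets, while its results on unbounded sets rely on growth conditions or regularisation [14]. For the CME, the state space is unbounded and discrete, and the optimisation is told neither how fast the moments grow nor that the counts are integers.

Here, we show that the moment equations themselves enforce both properties, once we add a fixed number of inequalities for falling factorials. Our main result (Theorem 10) is that, under a linear drift condition, the resulting bounds converge to the extreme stationary averages with error $O(e^{-cd})$, where $d$ is the moment order. Our second result (Theorem 16) concerns the reason for using moments in the first place: for monostable networks, the rate holds with constants that do not depend on the volume, down to an error that is exponentially small in the volume. To our knowledge, these are the first convergence theorems for the SDP bounds that cover a general class of nonlinear networks with infinite state space.

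The paper is organised as follows. Section II defines the bounds and states our assumption. Section III studies their convergence, first for Schlögl's model and then in general, and draws consequences for moment closure. Section IV treats large volumes, again beginning with Schlögl's model. Section V contains examples, including one for which the method fails, and Section VI is a discussion. Appendix A contains the facts about Markov chains that we need.

## II. Notation and definitions

We consider $n$ species and $m$ reactions. Reaction $j$ changes the vector of counts $x$ by $v_j\in\mathbb Z^n$ and has propensity $b_j(x)/s(x)$, where $b_j$ and $s$ are polynomials. We write $d_b\ge1$ for the largest degree of the $b_j$, and $d_s$ for the degree of $s$.

Let $(t)_k:=t(t-1)\cdots(t-k+1)$ and $(x)_\gamma:=\prod_i(x_i)_{\gamma_i}$. We call a polynomial *kinetic* if it is a non-negative combination of the $(x)_\gamma$. Because
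$$x_i(x)_\gamma=(x)_{\gamma+e_i}+\gamma_i(x)_\gamma,$$
polynomials with non-negative coefficients are kinetic. Throughout, $s$ and the $b_j$ are kinetic, $s(0)=1$, and $b_j(x)=0$ whenever $x\in\mathbb N^n$ and $x+v_j\notin\mathbb N^n$. This covers mass-action, Michaelis–Menten and Hill kinetics with integer exponents.

The state space is a non-empty set $\mathcal S=\{x\in\mathbb N^n:Ax=\beta\}$, where $A$ has non-negative integer entries and $Av_j=0$ for all $j$. Taking $A=0$ and $\beta=0$ gives $\mathcal S=\mathbb N^n$. A species is *conserved* if its column in $A$ is non-zero. Such a species satisfies $x_i\le N:=\max_l\beta_l$ at every real $x\ge0$ with $Ax=\beta$.

The chain $X_t$ has generator $Q$, defined by
$$\mathcal Gh(x):=s(x)\,Qh(x)=\sum_{j=1}^mb_j(x)\big(h(x+v_j)-h(x)\big).\tag{1}$$
We denote by $\mathcal P$ the set of stationary solutions of the CME, i.e., the probability distributions $\pi$ on $\mathcal S$ with $\pi Q=0$, and by $\langle g\rangle_\pi$ the $\pi$-average of $g$. (Within sines and Fourier integrals, $\pi$ is the usual constant.)

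Let $\mathcal K^d_r$ be the cone of polynomials of the form
$$\sum_{|\gamma|\le r}(x)_\gamma\,\sigma_\gamma+\sum_l(Ax-\beta)_l\,q_l,\tag{2}$$
where the $\sigma_\gamma$ are sums of squares, the $q_l$ are arbitrary polynomials, and every term has degree at most $d$. Let $\mathcal K_r:=\bigcup_d\mathcal K_r^d$. These polynomials are non-negative on $\mathcal S$, and $x_i\mathcal K_{r-1}\subseteq\mathcal K_r$.

**Definition 1 (Moment bounds).** Let $\mathcal E^d_r$ be the set of linear functionals $y$ on the polynomials of degree at most $d$ such that
$$y(s)=1,\qquad y(\mathcal Gp)=0\ \text{ if }\deg p\le d-d_b+1,\qquad y\ge0\ \text{ on }\mathcal K_r^d.\tag{3}$$
For a polynomial $f$, let $L^d_f$ and $U^d_f$ be the infimum and supremum of $y(f)$ over $\mathcal E_r^d$.

Computing these bounds is an SDP. If $\pi\in\mathcal P$ has finite moments, then $f\mapsto\langle f/s\rangle_\pi$ belongs to $\mathcal E_r^d$, so $L^d_f\le\langle f/s\rangle_\pi\le U^d_f$. The choice $r=1$ gives the bounds of Ref. [4]. A larger $r$ adds one matrix inequality for each $\gamma$ with $2\le|\gamma|\le r$, and no new variables. We keep $r$ fixed as $d$ grows.

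**Assumption 2 (Linear drift).** We have $r>\max\{d_b,d_s,N+1\}$. Moreover, there are a linear function $w(x)=\sum_iw_ix_i$ with all $w_i>0$ and constants $\theta,K_1,K_2>0$ such that, with $u_j:=w(v_j)$,
$$R:=s\,(K_1-K_2w)-\sum_jb_j\,(u_j+\theta u_j^2)\in\mathcal K_{r-1}.\tag{4}$$

Decreasing $\theta$ adds a kinetic polynomial to $R$, so we may assume that $\theta|u_j|\le1$ for all $j$.

**Remark 3 (Checking the assumption).** Condition (4) is a Foster–Lyapunov criterion of the type introduced for reaction networks in Ref. [15].

(a) Consider a mass-action network. Suppose that no reaction of order two or more increases $w$, and that $\sum_{j:\,b_j=\kappa_jx_i}\kappa_ju_j<0$ for each species $i$ that is not conserved. Then (4) holds for small $\theta,K_2$ and large $K_1$. Indeed, $R$ is then a kinetic polynomial plus non-negative multiples of the polynomials $N-x_i\in\mathcal K_1$ of the conserved species. This covers all open networks in which the internal reactions conserve mass and every species is degraded. For bimolecular networks with $N\le1$, we can take $r=3$.

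(b) If we only know that $R\ge0$ on $\mathcal S$, we may adjoin $R$ and $wR$ to the multipliers $(x)_\gamma$ in (2). All the proofs below then apply unchanged.

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $d$, on the feasible point $y$, or on the volume. We write $|x|:=\sum_i|x_i|$ and $t_0:=\max_{i,j}|v_{ij}|$. We will often use the classical fact that a univariate polynomial of degree $k$ that is non-negative on $[0,\infty)$ equals $\sigma_0(t)+t\sigma_1(t)$, where $\sigma_0,\sigma_1$ are sums of squares and both terms have degree at most $k$.

## III. Convergence of the moment bounds

### A. A simple analytical example: Schlögl's model

Schlögl's model $2S\rightleftarrows3S$, $\varnothing\rightleftarrows S$ is a birth-death process with rates
$$b_+(x)=k_1x(x-1)+k_3,\qquad b_-(x)=x\big(k_2(x-1)(x-2)+k_4\big).$$
It has a unique stationary solution $\pi$. With $\Delta p(x):=p(x+1)-p(x)$, its generator is
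$$Qp(x)=b_+(x)\Delta p(x)-b_-(x)\Delta p(x-1).\tag{5}$$

**Proposition 4 (The standard bounds need not converge).** Let $r=1$. Then $U^d_f-L^d_f\to0$ for every polynomial $f$ if and only if $4k_4>k_2$.

*Proof.* Suppose that $4k_4\le k_2$. Then $b_-$ has a root $\xi\in(1,2)$. Define a probability distribution $\mu$ on $\xi+\mathbb N$ by $b_-(x+1)\mu(x+1)=b_+(x)\mu(x)$. By (5), it satisfies all the moment equations, so it is feasible for every $d$. Both $\mu$ and $\pi$ have exponential moments and $\mu\ne\pi$, so some moment differs.

Suppose that $4k_4>k_2$, so that $b_->0$ on $(0,\infty)$. Replace $b_+$ by the larger, non-negative polynomial $b_++k_1$ and take $w=x$, $\theta=1/2$, $K_2=1$ and $K_1$ large. Then $R\ge0$ on $[0,\infty)$, and the calculation in Lemma 5 below gives $QW_k^k\le K_2(T_k^k-W_k^k)$ on that half-line. Hence every feasible $y$ satisfies $y(x^k)\le(Ck)^k$ for $k\le d-2$.

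By Stieltjes' theorem, any limit of feasible points as $d\to\infty$ is therefore a probability measure $\mu$ on $[0,\infty)$ with an exponential moment. Every polynomial has the form $\Delta p$, so (5) shows that $b_+\mu$ has the same moments as the translate of $b_-\mu$ by $-1$. The two measures have exponential moments, so they are equal. It follows that $\mu((0,1))=0$ and, inductively, that $\mu((k,k+1))=0$ for all $k$. Thus $\mu$ lives on $\mathbb N$ and satisfies detailed balance, so $\mu=\pi$. ∎

All the parameter sets used for this model in Ref. [4] satisfy $4k_4>k_2$. The proof suggests a general mechanism: probability that sits off the lattice is eventually driven into a region that the inequalities forbid. The extra inequalities in (3) ensure that it cannot be trapped on the way.

### B. The general case

From now on, Assumption 2 is in force. The difficulty is that a feasible point need not come from any measure. We show that it nevertheless acts like one on polynomials of degree proportional to $d$, first on the orthant and then on the lattice.

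#### 1. Growth of the feasible moments

Let $W_k:=w+k/\theta$ and $T_k:=K_1/K_2+k/\theta$.

**Lemma 5 (Growth).** There is a $d_0\ge d_b$, depending only on the degrees in (1) and in the representation of $R$, such that for all $k\ge1$ and all $i$,
$$K_2s\,(T_k^k-W_k^k)-\mathcal GW_k^k\in\mathcal K_r^{k+d_0},\qquad sW_k^k-(w_ix_i)^k\in\mathcal K_r^{k+d_0}.\tag{6}$$
Consequently, there is a $B\ge1$ such that every $y\in\mathcal E_r^d$ satisfies $y(1)\le1$ and
$$y(x_i^k)\le(T_k/w_i)^k\le(Bk)^k,\qquad1\le k\le d-d_0.\tag{7}$$

*Proof.* Drop the subscript $k$. If $t\ge k/\theta$ and $\theta|u|\le1$, then $|ku/t|\le1$ and
$$(1+u/t)^k\le e^{ku/t}\le1+ku/t+(ku/t)^2.$$
Hence $(t+u)^k-t^k\le kt^{k-1}(u+\theta u^2)$. Since $K_1-K_2w=K_2(T-W)$, the first polynomial in (6) equals
$$\sum_jb_j\Big[kW^{k-1}(u_j+\theta u_j^2)-(W+u_j)^k+W^k\Big]+R\,\big[kW^{k-1}\big]+K_2s\Big[T^k-W^k-kW^{k-1}(T-W)\Big].$$
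Each bracket is a polynomial in $w$ that is non-negative for $w\ge0$, the last one by convexity. Each therefore has the form $\sigma_0+w\sigma_1$. The factors $b_j$, $R$ and $s$ lie in $\mathcal K_{r-1}$, which proves the first inclusion.

The second polynomial in (6) equals
$$s\,(W^k-w^k)+(s-1)w^k+\big(w^k-(w_ix_i)^k\big).$$
The first two terms are treated as above. Non-negative binary forms are sums of squares, so the third term is a sum of squares times $w-w_ix_i$ (for odd $k$) or times $w^2-w_i^2x_i^2$ (for even $k$). Both factors are kinetic and have degree at most $2\le r$.

Applying $y$ to (6), and to the kinetic polynomial $s-1$, gives the remaining claims. ∎

We call a functional $y$ on the polynomials of degree at most $d$ *tame* if it is non-negative on $\mathcal K_r^d$, $y(1)\le1$, and $y(x_i^k)\le(Bk)^k$ for $1\le k\le d/2$. Feasible points are tame once $d\ge2d_0$. We fix a power of two $P\ge\max\{n,2\}$ and set
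$$\eta_0:=\frac1{20B},\qquad\eta:=\frac{\eta_0}{2P}.$$

#### 2. Polynomial approximation on the orthant

**Lemma 6 (Approximation with exponential weights).**

(i) There are linear maps $\Pi_D$, from functions on $\mathbb N^n$ to polynomials of degree at most $D$ in each variable, and a $c>0$ with the following property. If $|h(x)|\le(1+|x|)^a$, then
$$|h(x)-\Pi_Dh(x)|\le C_a\,e^{-cD}e^{\eta|x|/3},\qquad x\in\mathbb N^n.\tag{8}$$
Moreover, $\Pi_Dh$ depends only on the values $h(x)$ with $|x|\le D$.

(ii) There are a $c_0>0$ and, for each $d$, a real polynomial $\sigma(t)$ of degree at most $d/(8P)+r$ that is divisible by $(t)_{r-1}$ and satisfies
$$|\sigma(t)-\sin\pi t|\le Ce^{-c_0d}e^{\eta t/3},\qquad t\ge-t_0.\tag{9}$$

*Proof.* The Laguerre polynomials $\mathsf L_k$ satisfy $|\mathsf L_k(u)|\le e^{u/2}$ for $u\ge0$, and
$$(1-\zeta)\sum_{k\ge0}\zeta^k\mathsf L_k(u)=e^{-u\zeta/(1-\zeta)}\qquad\text{for }|\zeta|<1$$
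[16]. Take $u=\eta(t+t_0)/2$ and $\zeta/(1-\zeta)=-2\mathrm i\omega/\eta$. Then $|\zeta|^2=4\omega^2/(4\omega^2+\eta^2)$, which is bounded away from one for $|\omega|\le\pi$. Truncating the series gives polynomials $e_{D,\omega}$ of degree at most $D$ with
$$|e^{\mathrm i\omega t}-e_{D,\omega}(t)|\le Ce^{-cD}e^{\eta t/4},\qquad t\ge-t_0,\quad|\omega|\le\pi.$$

(i) Write $h1_{\{|x|\le D\}}=\int_{[-\pi,\pi]^n}\hat h(\omega)e^{\mathrm i\omega\cdot x}d\omega$ on $\mathbb Z^n$, where $|\hat h|\le(D+1)^{a+n}$. Define $\Pi_Dh$ by replacing each $e^{\mathrm i\omega_lx_l}$ with $e_{D,\omega_l}(x_l)$ and taking the real part. This costs at most $C(D+1)^{a+n}e^{-cD}e^{\eta|x|/4}$. The values discarded for $|x|>D$ are at most $C_ae^{-\eta D/4}e^{\eta|x|/3}$.

(ii) By partial fractions, $\sin(\pi t)/(t)_{r-1}$ is a linear combination of the functions $\int_{-\pi}^\pi e^{\mathrm i\omega(t-k)}d\omega$ with $0\le k\le r-2$. Make the same replacement with $D=\lfloor d/(8P)\rfloor$, take the real part, and multiply by $(t)_{r-1}$. ∎

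#### 3. Feasible points act like measures

For $X\subseteq[0,\infty)$, let $\|q\|_{X,\eta}:=\sup|q(x)|e^{-\eta|x|}$, where every variable of $q$ ranges over $X$.

**Lemma 7 (Reduction to one species).** Let $X$ be $\mathbb N$ or $[0,\infty)$ with any weight $\eta>0$, or a compact interval with weight $\eta=0$. Let $y$ be non-negative on squares of degree at most $d$, with $y(1)\le1$. Let $PD\le d$ and $M\ge1$. Suppose that
$$y\big(q(x_i)^P\big)\le M\|q\|_{X,\eta}^P$$
for all $i$ and all univariate $q$ of degree at most $D$. Then every polynomial $q$ of degree at most $D$ in each variable satisfies
$$|y(q)|\le M(D+1)^n\|q\|_{X,\eta}.$$

*Proof.* Repeated use of the Cauchy–Schwarz inequality gives
$$|y(q_1\cdots q_P)|\le\prod_{l=1}^Py(q_l^P)^{1/P}\qquad\text{if all }\deg q_l\le d/P.\tag{10}$$
Choose weighted Fekete points, i.e., points $\tau_0,\dots,\tau_D\in X$ that maximise $\prod_{k<l}|\tau_k-\tau_l|\prod_ke^{-\eta\tau_k}$. Let $\ell_k$ be their Lagrange polynomials. Replacing $\tau_k$ by another point of $X$ cannot increase the product, so $\|e^{\eta\tau_k}\ell_k\|_{X,\eta}\le1$.

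Interpolation in each variable writes $q$ as a combination of the $(D+1)^n$ products $\prod_ie^{\eta\tau_{k_i}}\ell_{k_i}(x_i)$, with coefficients of size at most $\|q\|_{X,\eta}$. Apply (10) to each product, padding it with factors equal to one. ∎

Suppose that $y$ is non-negative on $\mathcal K_r^d$. Then it is non-negative on all polynomials in $x_i$ of degree at most $d$ that are non-negative on $[0,\infty)$. By the truncated Riesz–Haviland theorem [17], there is a measure $\mu_i$ on $[0,\infty)$ with $y(p(x_i))=\int p\,d\mu_i$ whenever $\deg p<d$. We will also use Chebyshev's bound: if $\deg p\le k$, then
$$|p(t)|\le(4t/T)^k\max_{[0,T]}|p|\qquad\text{for }t\ge T.\tag{11}$$

**Lemma 8 (Continuity of tame functionals).** There is an $\epsilon\in(0,1/(2P)]$ such that the following hold for all large $d$ and all tame $y$.

(i) If $q$ has degree at most $d/(2P)$ in each variable, then $|y(q)|\le Cd^n\|q\|_{[0,\infty),\eta}$.

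(ii) Suppose in addition that
$$y\big(\sigma(x_i)^2\big)\le e^{-c_0d/2}\qquad\text{for all }i.\tag{12}$$
If $q$ has degree at most $\epsilon d$ in each variable, then $|y(q)|\le Cd^n\|q\|_{\mathbb N,\eta}$.

*Proof.* Let $k=\lfloor d/2\rfloor$ and $T=8Bk$. Markov's inequality gives $\mu_i((8Bl,\infty))\le8^{-l}$ for $1\le l\le k$, and we have $e^{8B\eta_0}\le3/2$. Summing over the intervals of length $8B$, and then using (11), we obtain
$$\int_{[0,T]}e^{\eta_0t}d\mu_i\le2,\qquad\int_{(T,\infty)}|p|\,d\mu_i\le\left(\tfrac34\right)^k\|p\|_{[0,\infty),\eta_0}\quad\text{if }\deg p\le k.\tag{13}$$
Taking $p=q^P$ for univariate $q$ verifies the hypothesis of Lemma 7 with $M=3$. This proves (i).

For (ii), let $q$ be univariate with $\deg q\le\epsilon d$ and $\|q\|_{\mathbb N,\eta}\le1$. Put $p=q^P$ and $\eta_1=\eta_0/2$, so that $|p(l)|\le e^{\eta_1l}$ for $l\in\mathbb N$. We use Newton's formula $p(t)=\sum_l\Delta^lp(0)\binom tl$, in which $|\Delta^lp(0)|\le(1+e^{\eta_1})^l$. For complex $t$,
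$$\sum_{l\ge0}\left|\binom tl\right|(1-e^{-\eta_1})^l\le e^{\eta_1|t|}.$$
Hence $|p(t)|\le\Lambda e^{\eta_1|t|}$ on $\mathbb C$, where
$$\Lambda:=\left(\frac{1+e^{\eta_1}}{1-e^{-\eta_1}}\right)^{P\epsilon d}.$$
By Cauchy's estimate, $p'$ obeys the same bound up to a constant factor. Choose $\epsilon$ so small that $\Lambda^2\le e^{c_0d/2}$ and $\Lambda(3/4)^k\le1$.

A point $t\ge0$ is within $|\sin\pi t|/2$ of an integer. Using (9), we get
$$|p(t)|\le Ce^{\eta_1t}\big(1+\Lambda|\sin\pi t|\big)\le C\big(e^{\eta_0t}+\Lambda^2\sigma(t)^2\big).$$
By (12) and (13), the integral of $|p|$ over $[0,T]$ is at most $C$. By (13), its integral over $(T,\infty)$ is at most $\Lambda(3/4)^k\le1$. Lemma 7 now applies with $X=\mathbb N$. ∎

#### 4. The moment equations force integer counts

The function $\sin^2\pi x_i$ is unchanged by every reaction, so multiplication by it commutes with $\mathcal G$. The same is nearly true of $\sigma^2=\sigma(x_i)^2$. For a fixed polynomial $p$,
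$$\mathcal G(\sigma^2p)-\sigma^2\mathcal Gp=\sum_jb_j\;p(\cdot+v_j)\,\big(\sigma^2(\cdot+v_j)-\sigma^2\big).$$
By (9) and Lemma 8(i), every tame $y$ therefore satisfies, for large $d$,
$$\big|y(\mathcal G(\sigma^2p))-y(\sigma^2\mathcal Gp)\big|\le C_p\,d^ne^{-c_0d}.\tag{14}$$

We also need the following theorem of Nussbaum and Lasserre [18, Theorem 14.25]. Let $y$ be a linear functional on all polynomials that is non-negative on $p^2$ and on $g_lp^2$, for finitely many given polynomials $g_l$ and all $p$. If $\sum_ky(x_i^{2k})^{-1/(2k)}=\infty$ for each $i$, then $y$ is integration against a measure supported on the set where all $g_l\ge0$.

**Lemma 9 (Integrality).** For all large $d$, every $y\in\mathcal E_r^d$ satisfies (12).

*Proof.* Suppose not. Since $y(\sigma^2)\le y(s\sigma^2)$, there are a species $i$ and feasible points $y_d$, for infinitely many $d$, with
$$\delta_d:=y_d\big(s\,\sigma(x_i)^2\big)>e^{-c_0d/2}.$$
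We magnify the part of $y_d$ that lies off the lattice by setting $\tilde y_d(p):=y_d(\sigma(x_i)^2p)/\delta_d$.

*Step 1: a limit exists.* We have $\tilde y_d(s)=1$, and $\tilde y_d$ is non-negative on any fixed element of $\mathcal K_r$ once $d$ is large. By (14), $\tilde y_d(\mathcal Gp)\to0$ for each fixed $p$. Hence (6) gives $\limsup_d\tilde y_d(x_l^k)\le(Bk)^k$ for all $l$ and $k$. By (10), each moment of $\tilde y_d$ is bounded. A subsequence thus converges to a functional $\tilde y$ that satisfies (3) and (7) at all orders.

*Step 2: the limit lives on $\{x_i\ge r-1\}$.* Put $z=t-r+1$. Then $(t)_{r-1}=(z+1)\cdots(z+r-1)$ has non-negative coefficients as a polynomial in $z$. Thus $z(t)_{r-1}^2$ is a non-negative combination of the terms $z^{l+1}(t)_{r-1}$. Such a term is a square times $(t)_{r-1}$ if $l$ is odd, and a square times $(t)_r=z(t)_{r-1}$ if $l$ is even. Since $(t)_{r-1}$ divides $\sigma$, it follows that $\tilde y((x_i-r+1)p^2)\ge0$ for all $p$.

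By the theorem quoted above, $\tilde y$ is a non-zero measure $\mu$, and it has an exponential moment by (7). The inequalities $(t)_k\ge0$ for $k\le r$ force $t\in\{0,\dots,r-2\}\cup[r-1,\infty)$. So every point $x$ in the support of $\mu$ satisfies
$$x_l\in\{0,\dots,r-2\}\cup[r-1,\infty)\ \text{ for all }l,\qquad Ax=\beta,\qquad x_i\ge r-1.\tag{15}$$
At such points, $(x)_\gamma\ge0$ whenever $|\gamma|\le r-1$, with strict inequality if and only if $x\ge\gamma$. In particular, all the $b_j$ are non-negative there.

*Step 3: the support is closed under the reactions.* Let $\mu_{(j)}$ be the translate of $b_j\mu$ by $v_j$. The moment equations say that $\sum_j\mu_{(j)}$ and $\sum_jb_j\mu$ have the same moments. These measures have exponential moments, so they are equal. Therefore, if $x$ is in the support of $\mu$ and $b_j(x)>0$, then $x+v_j$ is also in the support.

*Step 4: contradiction.* Fix $x$ in the support, and let $\Gamma$ be the set of points that can be reached from $x$ by reactions with positive rates. Let $I$ consist of $i$ and all the $l$ with $x_l\notin\mathbb Z$. By (15), every coordinate in $I$ is at least $r-1>N$ throughout $\Gamma$. In particular, no species in $I$ is conserved.

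Choose $\xi\ge0$ supported on $I$ such that $x+\xi\in\mathbb N^n$ and $w(\xi)>K_1/K_2$. Then $\Gamma+\xi\subseteq\mathcal S$. By the last part of Step 2, the same reactions have positive rates at $x'\in\Gamma$ and at $x'+\xi$. Hence the chain cannot leave $\Gamma+\xi$. At a state where $w$ attains its minimum over this set, we have $Qw\ge0$. But (4) gives $Qw\le K_1-K_2w<0$ there. ∎

#### 5. Exponential convergence

**Theorem 10 (Convergence of the moment bounds).** Suppose that Assumption 2 holds. Then $\mathcal P$ is non-empty, its elements have finite moments, and there is a $c>0$ with the following properties.

(i) For each polynomial $f$, there is a $C$ such that, for all $d\ge C$,
$$0\le U^d_f-\max_{\pi\in\mathcal P}\langle f/s\rangle_\pi\le Ce^{-cd},\qquad0\le\min_{\pi\in\mathcal P}\langle f/s\rangle_\pi-L^d_f\le Ce^{-cd}.$$

(ii) If $\mathcal P=\{\pi\}$, then any feasible point determines the whole distribution. Precisely, let $D=\lfloor\epsilon d/3\rfloor$, let $1_x$ be the indicator of the state $x$, and set $\hat\pi(x):=y(s\,\Pi_D1_x)$. For all $d\ge C$ and all $y\in\mathcal E^d_r$,
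$$\sum_{x\in\mathcal S}|\hat\pi(x)-\pi(x)|\le Ce^{-cd}.$$

*Proof.* The claims about $\mathcal P$ are proved in Appendix A, and they give the left-hand inequalities in (i).

Let $g$ be a polynomially bounded function on $\mathbb N^n$, and let $\bar g:=\max_{\pi\in\mathcal P}\langle g\rangle_\pi$. By Lemma 18 in Appendix A, there is a polynomially bounded $h$ with $g+Qh\le\bar g$ on $\mathcal S$. Extend $h$ by zero to $\mathbb N^n$. Since $|Ax-\beta|_2\ge1$ on $\mathbb N^n\setminus\mathcal S$, we can write
$$s\bar g-sg=\mathcal Gh+\varphi^2+|Ax-\beta|_2^2\,\psi\qquad\text{on }\mathbb N^n,$$
where $\varphi$ vanishes off $\mathcal S$, $\psi$ vanishes on $\mathcal S$, and both are polynomially bounded.

Replace each function by its polynomial approximation, and consider the residual
$$E:=s\bar g-s\,\Pi_Dg-\mathcal G\Pi_Dh-(\Pi_D\varphi)^2-|Ax-\beta|_2^2\,\Pi_D\psi.$$
For large $d$, it has degree at most $\epsilon d$ in each variable. On $\mathbb N^n$, the operator $\mathcal G$ involves only values on $\mathbb N^n$, so (8) gives $\|E\|_{\mathbb N,\eta}\le Ce^{-cD}$. By Lemmas 8(ii) and 9, $|y(E)|\le Ce^{-cd}$ for every $y\in\mathcal E^d_r$.

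Now $y$ annihilates $\mathcal G\Pi_Dh$ and the last term of $E$, and it is non-negative on squares. Therefore
$$y(s\,\Pi_Dg)\le\bar g+Ce^{-cd},\tag{16}$$
where $C$ depends on $g$ only through its growth bound.

For (i), take $g=f/s$. By (8) and Lemma 8(ii), $|y(f-s\,\Pi_Dg)|\le Ce^{-cd}$, which gives the claim for $U^d_f$. The claim for $L^d_f$ follows on replacing $f$ by $-f$. For (ii), apply (16) to all $g$ with $|g|\le1$ that vanish off $\mathcal S$, and use $y(s\,\Pi_Dg)=\sum_xg(x)\hat\pi(x)$. ∎

Thus, for a given network, an accuracy $\delta$ is reached at order $d=O(\log(1/\delta))$, by an SDP whose size is polynomial in $\log(1/\delta)$. Schlögl's model satisfies Assumption 2 with $r=4$, so these bounds converge for all values of its parameters.

**Corollary 11 (Realisable closures converge).** Suppose that Assumption 2 holds with $s=1$ and that $\mathcal P=\{\pi\}$. Let $\mu$ be any probability distribution on $\mathcal S$ that has finite moments up to order $d$ and satisfies the moment equations up to order $d-d_b+1$. Then, for each polynomial $f$ and all $d\ge C$,
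$$|\langle f\rangle_\mu-\langle f\rangle_\pi|\le Ce^{-cd}.$$

*Proof.* The moments of $\mu$ belong to $\mathcal E^d_r$. ∎

This applies to the maximum entropy closure of Ref. [1], taken over $\mathcal S$ or over a finite subset, whenever its equations have a solution.

For any positive recurrent birth-death process on $\mathbb N$, let $J(t):=b_+(t)\pi(t)$. Detailed balance and (5) give
$$\sum_{x\le t}\pi(x)Qp(x)=J(t)\,\Delta p(t).\tag{17}$$
This identity shows that the form of the rate cannot be improved, whatever valid inequalities are added.

**Proposition 12 (The exponential rate is optimal).** The birth-death process with $b_+=(x+1)^2$ and $b_-=2x^2$ satisfies Assumption 2. For every $d$, there are two probability distributions on $\mathbb N$ that satisfy its first $d$ moment equations and whose means differ by $3^{-d}/(d+1)$.

*Proof.* The assumption holds with $w=x$ and $\theta=1/4$. We have $\pi(x)=2^{-x-1}$ and $J(t)=(t+1)^22^{-t-1}$. Let
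$$\rho(x):=\sum_{t=0}^d\frac{(-1)^t}{J(t)}\binom dt\Big(1_{\{x\le t\}}-\pi(\{0,\dots,t\})\Big).$$
Then $\langle\rho\rangle_\pi=0$ and $|\rho|\le2\cdot3^d$. By (17), $\langle\rho\,Qp\rangle_\pi=\sum_t(-1)^t\binom dt\Delta p(t)$, which vanishes if $\deg p\le d$. The covariance of $x$ and $1_{\{x\le t\}}$ under $\pi$ is $-(t+1)2^{-t-1}$, so
$$\langle x\rho\rangle_\pi=-\sum_{t=0}^d\binom dt\frac{(-1)^t}{t+1}=-\frac1{d+1}.$$
The two distributions are $\big(1\pm\rho/(2\cdot3^d)\big)\pi$. ∎

### C. Time-varying moments

The same lemmas apply to moment trajectories. The trajectories in the next theorem include those of every realisable closure. They are also the feasible points of the continuous-time problem that the SDPs of Refs. [8,9] relax.

**Theorem 13 (Convergence over exponentially long times).** Suppose that Assumption 2 holds with $s=1$. Fix $x^0\in\mathcal S$ and a polynomial $f$. There are $C,c>0$ with the following property. Let $d\ge C$ and $\tau\le e^{cd}$, and let $(y_t)_{0\le t\le\tau}$ be a continuous path of functionals that are non-negative on $\mathcal K_r^d$ and satisfy
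$$y_t(p)=p(x^0)+\int_0^ty_{t'}(Qp)\,dt'\qquad\text{if }\deg p\le d-d_b+1.$$
Then $|y_\tau(f)-\mathbb E_{x^0}f(X_\tau)|\le Ce^{-cd}$.

*Proof.* We have $y_t(1)=1$, and (6) gives $\frac d{dt}y_t(W_k^k)\le K_2\big(T_k^k-y_t(W_k^k)\big)$. Hence $y_t(W_k^k)\le\max\{T_k,W_k(x^0)\}^k$, and every $y_t$ is tame after we enlarge $B$. By (9) at $t=0$ and (14) with $p=1$,
$$y_t\big(\sigma(x_i)^2\big)\le C(1+t)\,d^ne^{-c_0d}.$$
So (12) holds for $t\le e^{c_0d/4}$ and large $d$.

Let $h_t(x):=\mathbb E_xf(X_{\tau-t})$ on $\mathcal S$ and $h_t:=0$ elsewhere. These functions are polynomially bounded, uniformly in $t$ and $\tau$ (Appendix A), and $\partial_th_t=-Qh_t$. With $D=\lfloor\epsilon d/3\rfloor$, (8) and Lemma 8(ii) give
$$\left|\frac d{dt}y_t(\Pi_Dh_t)\right|=\big|y_t(Q\Pi_Dh_t-\Pi_DQh_t)\big|\le Ce^{-c'd}$$
for some $c'>0$.

At $t=0$, $y_0(\Pi_Dh_0)$ is exponentially close to $h_0(x^0)=\mathbb E_{x^0}f(X_\tau)$. At $t=\tau$, we have $f=h_\tau+|Ax-\beta|_2^2\psi$ on $\mathbb N^n$ for a polynomially bounded $\psi$. As in Theorem 10, it follows that $y_\tau(\Pi_Dh_\tau)$ is exponentially close to $y_\tau(f)$. Integrate in time and take $c$ small enough. ∎

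## IV. Bounds that do not depend on the molecule counts

The constants above depend on the rate constants, and hence on the volume $\Omega$. We now consider mass-action networks on $\mathcal S=\mathbb N^n$ with the classical scaling
$$b_j(x)=\kappa_j\Omega^{1-|\gamma_j|}(x)_{\gamma_j}.$$
The concentrations $z=x/\Omega$ have the rate equation
$$\dot z=F(z):=\sum_j\kappa_jz^{\gamma_j}v_j.$$

### A. A simple example: the bistable regime of Schlögl's model

For Schlögl's model, $F(z)=k_3-k_4z+k_1z^2-k_2z^3$.

**Proposition 14 (Bistability requires high orders).** Suppose that $F$ has three positive roots $z_-<z_0<z_+$, and fix $\zeta_1\in(z_-,z_0)$ and $\zeta_2\in(z_0,z_+)$. There is a $c>0$ such that, for large $\Omega$ and $d\le c\Omega$, the first $d$ moment equations are satisfied by a probability distribution on $\mathbb N\cap[0,\zeta_1\Omega]$ and by another on $\mathbb N\cap[\zeta_2\Omega,\infty)$. In particular, the gap between the bounds on the mean concentration is at least $\zeta_2-\zeta_1$.

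*Proof.* Let $x_*=\lfloor\zeta_1\Omega\rfloor$ and choose $z_-<\zeta'<\zeta''<\zeta_1$. We have $J(x)/J(x-1)=b_+(x)/b_-(x)$. Since $F<0$ on $[\zeta',\zeta_1]$, this ratio is bounded away from one from below for $x/\Omega$ in that interval and large $\Omega$. Hence there is a $c'>0$ such that $J(x_*)/J(t)\le e^{-c'\Omega}$ for all integers $t\in[\zeta'\Omega,\zeta''\Omega]$.

Take equally spaced integers $t_1,\dots,t_d$ in this last interval, with spacing at least $\Omega/(Cd)$. Their Lagrange polynomials satisfy
$$\sum_k|\ell_k(x_*)|\le\sum_k\frac{(Cd)^{d-1}}{(k-1)!\,(d-k)!}\le C^d.$$
Let
$$\rho(x):=1_{\{x\le x_*\}}-\sum_k\ell_k(x_*)\frac{J(x_*)}{J(t_k)}1_{\{x\le t_k\}}.$$
By (17), $\langle\rho\,Qp\rangle_\pi=0$ if $\deg p\le d$. If $d\le c\Omega$ with $c$ small, then $\rho\ge1/2$ on $[0,x_*]$, while $\rho=0$ beyond $x_*$. Normalising $\rho\pi$ gives the first distribution. The second is built in the same way, using the sets $\{x>t\}$ and nodes between $\zeta_2\Omega$ and $z_+\Omega$, where $J$ is increasing. ∎

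### B. General monostable networks

We say that the network is *monostable* if the rate equation has an equilibrium $z^*$ that attracts every point of $[0,\infty)^n$, and all the eigenvalues of the Jacobian at $z^*$ have negative real parts. In this subsection, functions are written in terms of $z$.

**Lemma 15 (Approximate solutions of Poisson's equation).** Suppose that the network is monostable. Let $Z\subset[0,\infty)^n$ be a compact cube and $f$ a polynomial. For all $\Omega\ge C$ and $D\ge1$, there are a number $\lambda$ and a polynomial $p$, of degree at most $D$ in each variable, such that
$$\max_Z|Qp-f+\lambda|\le C\big(e^{-cD}+e^{-c\Omega}\big).$$

*Proof.* Regard the rate equation as an equation on $\mathbb C^n$. Its flow $\phi_t$ is holomorphic in the initial condition, $z^*$ is still exponentially stable, and the basin of $z^*$ is an open set containing $Z$. By the converse Lyapunov theorem [19, Theorem 4.17], there is a smooth function $V\ge0$ on the basin that has compact sublevel sets, vanishes only at $z^*$, and has a negative derivative along the flow elsewhere.

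Let $O_a:=\{V<a\}$, and scale $V$ so that $Z\subset O_1$. On $O_2$, we have $|\phi_t(z)-z^*|\le Ce^{-ct}$. Also, $\dot V\le-c$ on $\{1\le V\le2\}$, and $V$ is Lipschitz near $\{V\le2\}$. Hence there is a $c_2\in(0,1]$ such that, if $3/2\le a<a+\delta\le2$, $z\in O_a$ and $t\ge0$, then
$$O_{a+\delta}\text{ contains the closed polydisc of radius }c_2\min\{\delta+t,1\}\text{ about }\phi_t(z).\tag{18}$$

Let $\mathcal R:=Q-F\cdot\nabla$. Suppose that $z\in O_2$ and that $h$ is holomorphic, with $|h|\le M$, on the polydisc of radius $\varrho\in[2t_0/\Omega,1]$ about $z$. Taylor's theorem and Cauchy's estimates give
$$|\mathcal Rh(z)|\le\frac{CM}{\Omega\varrho^2}.\tag{19}$$

Let $K\ge2t_0/c_2$ be a large constant, and put $\delta=K/\Omega$, $k=\lfloor1/(2\delta)\rfloor$ and $a_l=2-l\delta$. Starting from $g_0:=f$, define
$$h_l(z):=\int_0^\infty\big(g_l(z^*)-g_l(\phi_t(z))\big)\,dt,\qquad g_{l+1}:=-\mathcal Rh_l,\qquad0\le l<k.$$
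Inductively, $g_l$ and $h_l$ are holomorphic on $O_{a_l}$, and $F\cdot\nabla h_l=g_l-g_l(z^*)$.

Let $M_l:=\sup_{O_{a_l}}|h_l|$, so that $M_0\le C$. By (18) and (19),
$$|g_{l+1}(\phi_t(z))|\le\frac{CM_l}{\Omega\min\{\delta+t,1\}^2}\qquad\text{for }z\in O_{a_{l+1}}.$$
By (19) again, $|g_{l+1}|\le CM_l/\Omega$ on $O_1$. Cauchy's estimate near $z^*$ then shows that the integrand defining $h_{l+1}$ is at most $CM_le^{-ct}/\Omega$ after a fixed time. Integrating gives
$$M_{l+1}\le\frac{CM_l}{\Omega\delta}=\frac{CM_l}K,$$
where $C$ does not depend on $K$. Fix $K\ge2C$, so that $M_l\le2^{-l}M_0$.

The function $h:=\sum_{l<k}h_l$ is holomorphic on $O_{3/2}$ and bounded there by $2M_0$. With $\lambda:=\sum_{l<k}g_l(z^*)$, the sum telescopes to
$$Qh-f+\lambda=-g_k,\qquad\text{and}\qquad|g_k|\le C2^{-k}\le Ce^{-c\Omega}\ \text{ on }Z.$$
Finally, let $p$ be the Chebyshev expansion of $h$ on $Z$, truncated at degree $D$ in each variable. Since $h$ is bounded on a fixed complex neighbourhood of $Z$, we have $|h-p|\le Ce^{-cD}$ on a smaller fixed one. By Cauchy's estimate and (19), $|Q(h-p)|\le Ce^{-cD}$ on $Z$. ∎

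**Theorem 16 (Convergence uniformly in the volume).** Suppose that the network is monostable. Suppose also that Assumption 2 holds for all $\Omega\ge1$ with $K_1\Omega$ in place of $K_1$, where $w,\theta,K_1,K_2,r$ and the degrees in the representation of $R$ do not depend on $\Omega$. Then, for each polynomial $f$ of the concentrations,
$$U^d_f-L^d_f\le Ce^{-c\min\{d,\Omega\}}\qquad\text{for all }d,\Omega\ge C.$$

*Proof.* Let $k=\lfloor\min\{d/2,\Omega\}\rfloor$ and $y\in\mathcal E^d_r$. We now have $T_k=K_1\Omega/K_2+k/\theta\le C\Omega$. The first inequality in (7) thus gives $y(z_i^k)\le B_1^k$ for a constant $B_1$.

Let $X=[0,4B_1]$. By (11), a univariate polynomial $q$ of degree at most $k/P$ satisfies
$$q(t)^P\le\big(1+(t/B_1)^k\big)\|q\|_{X,0}^P\qquad\text{for }t\ge0.$$
Hence Lemma 7 applies in the variables $z$, with $M=2$. It shows that $|y(q)|\le Ck^n\max_{X^n}|q|$ for every $q$ of degree at most $k/P$ in each variable.

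Apply this to $q=Qp-f+\lambda$, where $p$ and $\lambda$ come from Lemma 15 with $Z=X^n$ and $D=\lfloor k/(2P)\rfloor$. Since $y(Qp)=0$ and $y(1)=1$, we obtain $|y(f)-\lambda|\le Ce^{-ck}$. The number $\lambda$ does not depend on $y$. ∎

The uniform drift condition holds automatically in the setting of Remark 3(a), because the signs of the coefficients of $R$ do not depend on $\Omega$. It also holds for Schlögl's model. For that model, a given accuracy therefore needs an order that is independent of $\Omega$ in the monostable regime, and at least proportional to $\Omega$ in the bistable one.

## V. Application to biological examples

### A. A toggle switch

The toggle switch of Ref. [4] has two proteins. They are produced at rates $k_1/(1+(x_2/\vartheta)^3)$ and $k_3/(1+x_1)$, and degraded at rates $k_2x_1$ and $k_4x_2$. Take $s=(1+(x_2/\vartheta)^3)(1+x_1)$ and
$$w=x_1+x_2,\qquad\theta=\tfrac12,\qquad K_1=\tfrac32(k_1+k_3),\qquad K_2=\tfrac12\min\{k_2,k_4\}.$$
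Then $R$ has non-negative coefficients and degree at most five, so Assumption 2 holds with $r=6$. Every state leads to the origin, so the stationary solution is unique. For all parameter values, Theorem 10 shows that the bounds converge exponentially fast and that the feasible moments recover the joint distribution.

### B. Gene expression with negative feedback

Consider a single gene that is repressed by its own protein $Y$, which is translated from an mRNA $M$:
$$G_{\rm on}+Y\rightleftarrows G_{\rm off},\qquad G_{\rm on}\to G_{\rm on}+M,\qquad M\to M+Y,\qquad M\to\varnothing,\qquad Y\to\varnothing.$$
The promoter is conserved, with $N=1$. Give weight one to $Y$ and $G_{\rm on}$, and weight two to $G_{\rm off}$. Give $M$ a weight larger than the mean number of proteins made per transcript. Then Remark 3(a) applies, and Theorems 10 and 13 hold with $r=3$, however bursty the expression is.

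### C. Dimerisation with multiple stationary distributions

Let $\varnothing\to2S\to\varnothing$ have rates $k_1\Omega$ and $k_2x(x-1)/\Omega$. This network is monostable, and it satisfies the uniform drift condition with $w=x$, $\theta=1/4$ and $r=3$. Its two ergodic distributions are proportional to $\nu^x/x!$ on the even and on the odd numbers, where $\nu=\Omega\sqrt{k_1/k_2}$.

By Theorem 10, the bounds on the mean converge to $\nu\tanh\nu$ and $\nu\coth\nu$. These differ by $2\nu/\sinh2\nu$. Hence the minimum with $\Omega$ in Theorem 16 cannot be removed.

### D. A reversible network for which the bounds fail

One might hope to replace the drift condition by positive recurrence and light tails, especially now that all weakly reversible networks have been shown to be positive recurrent [20,21]. This is not possible. Consider
$$\varnothing\rightleftarrows S_1+S_2,\qquad2S_1+S_2\rightleftarrows2S_1+2S_2,\tag{20}$$
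with unit rate constants. This is a catalysed variant of a network known to mix slowly along the boundary [22]. The chain is irreducible on $\mathbb N^2$, and it is in detailed balance with the product $\pi$ of two Poisson distributions of mean one.

**Proposition 17 (No finite bound on the mean).** For every $d$, there are probability distributions on $\mathbb N^2$ that satisfy the moment equations of (20) up to order $d$ and have arbitrarily large mean $\langle x_1\rangle$.

*Proof.* Let $\Phi:=(Qx^\alpha)_{1\le|\alpha|\le d}$, and let $\mu$ range over the distributions with finite moments. If a polynomial $V$ satisfies $QV\le0$ on $\mathbb N^2$, then $QV=0$, because $\langle QV\rangle_\pi=0$ and $\pi$ has full support. Hence $0$ lies in the relative interior of the convex set $\{\langle\Phi\rangle_\mu\}$.

Suppose that the claim is false. Then the concave function $u\mapsto\sup\{\langle x_1\rangle_\mu:\langle\Phi\rangle_\mu=u\}$ is finite at $0$, so it has a supergradient there. Taking $\mu$ to be a point mass, we obtain a polynomial $V$ such that $x_1+QV$ is bounded above on $\mathbb N^2$.

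Write $V=\sum_{l\le k}p_l(x_2)x_1^l$ with $p_k\ne0$, and put $p_{-1}=0$. The second pair of reactions contributes $(x_1)_2Q_2V$ to $QV$, where
$$Q_2p(t):=t\,\Delta p(t)-t(t-1)\,\Delta p(t-1).$$
For any polynomial $p$, $Q_2p$ has mean zero under the distribution proportional to $1/t!$ on $t\ge1$. So if $Q_2p\le0$ on these integers, then $Q_2p=0$ there, and $p$ is constant.

For each fixed $x_2$, the polynomial $x_1+QV$ is bounded above in $x_1$. We examine its coefficients from the top.

- The coefficient of $x_1^{k+2}$ is $Q_2p_k$. Hence $p_k$ is constant, and $k\ge1$ because $V$ cannot be constant.
- The coefficient of $x_1^{k+1}$ is then $Q_2p_{k-1}$. Hence $p_{k-1}$ is constant.
- The coefficient of $x_1^k$ is then $Q_2p_{k-2}-kp_kx_2+1_{\{k=1\}}$. It is non-positive, and averaging it over $x_2\ge1$ gives $p_k>0$.

On the axis $x_2=0$, however,
$$QV(x_1,0)=V(x_1+1,1)-V(x_1,0)=kp_kx_1^{k-1}+O(x_1^{k-2}),$$
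which is bounded below. Hence $x_1+QV$ is unbounded above, a contradiction. ∎

## VI. Discussion

We have shown that, under a linear drift condition, positivity is the only information needed to close the moment equations. A fixed family of matrix inequalities confines all solutions of the truncated equations to within $O(e^{-cd})$ of the stationary moments. This answers the convergence question raised in Ref. [4] for a class of networks that includes its Schlögl, toggle switch and dimerisation examples. For monostable networks, the order required does not depend on the volume, which helps to explain why low orders can suffice when state space truncations would be very large.

Several of our tools come from earlier work. Inequalities that exclude non-integer points go back to Lasserre [23] and were discussed for the CME in Ref. [7]. The new point is that a fixed number of them is enough on an infinite lattice, because the dynamics supplies the rest. Inequality (10), and the reweighting of a functional by a square, are standard in sum-of-squares algorithms [24]. Exponential convergence of such relaxations was known for certain optimisation problems on the torus [25].

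Our use of Poisson's equation in Lemma 15 follows Stein's method for mean-field models, which gives expansions of fixed order in $1/\Omega$ [26,27]. Iterating on shrinking complex domains to obtain an exponentially small remainder is the approach of Neishtadt's averaging theorem [28].

The results have limits. The order beyond which Lemma 9 applies comes from a compactness argument and is not explicit, although the computed gap always certifies the accuracy actually achieved. The size of the SDPs still grows combinatorially with the number of species. We have assumed finitely many reactions, which excludes geometrically distributed bursts unless they are modelled through the mRNA. For the original choice $r=1$, we have characterised convergence only in Schlögl's model. Finally, Proposition 17 shows that some condition beyond ergodicity and light tails is needed, but we do not claim that Assumption 2 is the weakest one.

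## Appendix A: The Foster–Lyapunov criterion and Poisson's inequality

Evaluating (6) on $\mathcal S$ gives
$$QW_k^k\le K_2\,(T_k^k-W_k^k),\qquad k\ge1,\tag{A1}$$
and $W_k$ has finite sublevel sets. The Foster–Lyapunov theorem ([29]; see also the appendices of Ref. [4]) then gives the following facts. The chain does not explode. Each closed communicating class carries one ergodic distribution, and $\mathcal P$ is the set of their convex combinations. Moreover, $\langle W_k^k\rangle_\pi\le T_k^k$ for all $\pi\in\mathcal P$, and $\mathbb E_xW_k(X_t)^k\le W_k(x)^k+T_k^k$ for all $t$.

As in Step 4 of Lemma 9, every non-empty set that the chain cannot leave meets the finite set $\{w\le K_1/K_2\}$. Hence there are finitely many closed classes, and every state leads to one of them.

The next lemma is a version, for several closed classes, of the standard Lyapunov bound on solutions of Poisson's equation [30].

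**Lemma 18 (Poisson's inequality).** Suppose that $|g|\le W_k^k$ on $\mathcal S$, and let $\bar g:=\max_{\pi\in\mathcal P}\langle g\rangle_\pi$. There is a function $h$ such that $g+Qh\le\bar g$ and $|h|\le CW_k^k$ on $\mathcal S$, where $C$ does not depend on $g$.

*Proof.* Choose one state in each closed class, and let $\tau$ be the hitting time of the set $O$ of chosen states. Let $H$ be the finite set $\{W_k^k\le2T_k^k\}$. By (A1),
$$QW_k^k\le-\tfrac12K_2W_k^k+K_2T_k^k1_H.$$
Every state of $H$ leads to $O$, so the expected time spent in $H$ before $\tau$ is bounded uniformly in the initial state. Dynkin's formula then gives
$$\mathbb E_x\int_0^\tau W_k(X_t)^k\,dt\le CW_k(x)^k.$$
Since $|\bar g|\le T_k^k$, the function
$$h(x):=\mathbb E_x\int_0^\tau\big(g(X_t)-\bar g\big)\,dt$$
satisfies the required bound.

Conditioning on the first jump gives $g+Qh=\bar g$ off $O$. Now let $o\in O$, and let $\pi_o$ be the ergodic distribution of its class. If $o$ is absorbing, then $g(o)+Qh(o)=\langle g\rangle_{\pi_o}\le\bar g$. Otherwise, $g(o)-\bar g+Qh(o)$ is the jump rate at $o$ times the expected integral of $g-\bar g$ over one return cycle. This has the sign of $\langle g\rangle_{\pi_o}-\bar g\le0$. ∎
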